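\documentclass[a4paper]{article}
\usepackage{lmodern,amsthm,amsmath,amssymb,mathrsfs,hyperref}

\newtheorem{prop}{Proposition}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\numberwithin{prop}{section}
\numberwithin{equation}{section}

\newcommand{\gen}[1]{\langle#1\rangle}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mbG}{\mathbf{G}}
\newcommand{\mb}[1]{\mathbf{#1}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\stage}[1]{\medskip\noindent\textbf{#1}\par\medskip\noindent}

\title{Alternating Subgroups of the Exceptional Groups $E_8(\C)$ and $E_8(q)$}
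\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the subgroups $\Alt(6)$ and $\Alt(7)$ of $E_8(\C)$ that have finite centralizer. There are three conjugacy classes of the first and one of the second, and it follows that no Lie primitive subgroup of $E_8(\C)$ has alternating socle. We then prove that, if $q$ is not a power of $3$, no almost simple group with socle $E_8(q)$ has a maximal subgroup with alternating socle. The proof also gives a negative answer in odd characteristic to a question of K\"ulshammer. The methods are reduction modulo $5$, modular representation theory, and an analysis of overgroups inside the centralizer of a known subgroup.
\end{abstract}

\tableofcontents

\section{Introduction}

Many applications of the classification of the finite simple groups come down to inspecting a list of maximal subgroups. For an exceptional group of Lie type, the reduction theorem of Borovik \cite{borovik} and Liebeck--Seitz \cite{ls1990} accounts for all maximal subgroups outside a set $\mathcal S$ of almost simple groups. Craven has determined $\mathcal S$ for $F_4$, $E_6$ and ${}^2\!E_6$ in \cite{craven2023}, and treats $E_7$ in \cite{cravenE7}. Much less is known for $E_8$. The counterpart of this problem in characteristic $0$ asks for the \emph{Lie primitive} subgroups, the finite subgroups that lie in no proper closed subgroup of positive dimension.

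This article concerns the candidates with alternating socle. Craven \cite{craven2017} showed that only $\Alt(6)$ and $\Alt(7)$ can occur. For $E_8$ he left $\Alt(6)$ open in every characteristic except $5$, and $\Alt(7)$ in every characteristic except $2$. In characteristic $0$ the difficulty lies with subgroups whose centralizer is finite, as these lie in no proper Levi subgroup. Our first theorem classifies them.

\begin{thm}\label{thm:classes}
Let $H$ be $\Alt(6)$ or $\Alt(7)$, and let $\mbG$ be the group $E_8$ over an algebraically closed field whose characteristic does not divide $|H|$. The conjugacy classes of subgroups of $\mbG$ that are isomorphic to $H$ and have finite centralizer correspond to the rows of Table \ref{tab:main}. Each of these subgroups lies in a subgroup $D_8$.
\end{thm}

\begin{cor}\label{cor:prim}
No almost simple subgroup of $E_8(\C)$ with alternating socle is Lie primitive.
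\end{cor}

With some more work in characteristics $2$, $5$ and $7$ we obtain the result for the finite groups.

\begin{thm}\label{thm:max}
Let $\bar G$ be an almost simple group with socle $E_8(q)$, where $q$ is not a power of $3$. Then no maximal subgroup of $\bar G$ has socle $\Alt(n)$, for any $n\geq5$.
\end{thm}

We do not settle characteristic $3$, for either $\Alt(6)$ or $\Alt(7)$.

\medskip

The proof has an unexpected by-product. K\"ulshammer asked whether, in characteristic $p$, only finitely many classes of homomorphisms from a finite group to an algebraic group can have a given restriction to a Sylow $p$-subgroup. For reductive groups Slodowy showed that this is so when $p$ is good. Bate, Martin and R\"ohrle \cite{bmr2016}, who describe this history, found a counterexample for $p=2$ and remarked that they knew of none for odd $p$. Uchiyama's examples \cite{uchiyama} also have $p=2$.

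\begin{thm}\label{thm:kuls}
There are infinitely many pairwise non-conjugate homomorphisms $\Alt(6)\to E_8(\bar{\mathbb F}_5)$ that all agree on a Sylow $5$-subgroup.
\end{thm}

We recall the earlier work on alternating subgroups. The study of simple subgroups of $E_8(\C)$ began with Cohen and Griess \cite{cg1987}. Borovik \cite{borovik} discovered a Lie primitive subgroup with socle $\Alt(5)\times\Alt(6)$ (see also \cite{cg1993}), whose second factor is the first row of Table \ref{tab:main}. Lusztig \cite{lusztig} proved that there is only one class of subgroups $\Alt(5)$ with finite centralizer. Frey \cite{frey} and Frey--Ryba \cite{freyryba} counted many classes of larger alternating subgroups, without finishing the count. Litterick \cite{litterick} excluded Lie primitive subgroups with socle $\Alt(n)$ for $n\geq8$ in characteristic $0$, and lists $\Alt(6)$ and $\Alt(7)$ as undecided for $E_8$. Pachera \cite{pachera} dealt with $\Alt(6)$ in $F_4$ and $E_6$. The closest work to ours is \cite{craven2017}, which is the starting point for Theorem \ref{thm:max}.

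\medskip

Our strategy is taken from \cite{craven2023}. There, one first determines a subgroup of $H$ up to conjugacy, and then counts its overgroups by solving equations on its centralizer. Theorems of Serre and Larsen carry the answer between characteristics. We follow this plan for $\Alt(7)$, with $\Alt(6)$ as the known subgroup. The equations of \cite{craven2023} come from a trilinear form on the minimal module. In their place we have a single relation inside the centralizer $G_2\times G_2$ of $\Alt(4)$, and this can be solved by hand.

For $\Alt(6)$ the subgroups are too small for this to be practical. We instead fix the \emph{reduction of the embedding modulo $5$}, and count the embeddings above it. In characteristic $5$ the fixed-line and Jordan block arguments of \cite{craven2017,craven2023} become available. They determine the reduction, and they also locate smooth points on the scheme of homomorphisms, through each of which only one complex class can pass. Two further tools are borrowed. The lifting argument of Lemma \ref{lem:lift} goes back to Serre \cite{serre}, and the search for an invariant subalgebra in Lemma \ref{lem:e7} is an instance of a method of Ryba used in \cite{cravenE7}. We use no computer calculations, although some of the results that we quote do.

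\medskip

Section \ref{sec:prelim} collects notation and known results, and Section \ref{sec:tech} explains how we move between characteristics. Sections \ref{sec:a6} and \ref{sec:a7} treat $\Alt(6)$ and $\Alt(7)$. The results above are deduced in Section \ref{sec:final}.

\begin{table}[ht]
\begin{center}
\begin{tabular}{lllll}
\hline Subgroup & Action in $D_8$ & Traces & Centralizer & Automorphisms induced
\\ \hline $\Alt(6)$ & $8_1\oplus8_2$ & $5,5$ & $\Alt(5)$ & $\Aut(\Alt(6))$
\\ $\Alt(6)$ & $8_1\oplus8_2$ & $5,5$ & $\Alt(4)$ & $\Aut(\Alt(6))$
\\ $\Alt(6)$ & $1\oplus5\oplus10$ & $14,-4$ & $5\rtimes4$ & $\Sym(6)$
\\ $\Alt(7)$ & $1\oplus15$ & $14,-4$ & $2$ & $\Sym(7)$
\\ \hline
\end{tabular}
\end{center}
\caption{Subgroups $\Alt(6)$ and $\Alt(7)$ of $E_8$ with finite centralizer. The second column gives the action on the natural module for $D_8$, and the third the traces of elements of order $3$ on the Lie algebra.}
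\label{tab:main}
\end{table}

\section{Notation and preliminaries}
\label{sec:prelim}

Throughout, $k$ is algebraically closed of characteristic $p\geq0$, $\mbG=E_8(k)$, and $\g$ is the Lie algebra of $\mbG$. If $\psi$ is an embedding of a finite group $H$ in $\mbG$, then $\g_\psi$ is the resulting $kH$-module and $C(\psi)$ is the centralizer of the image. We put $h^i(V)=\dim H^i(H,V)$. Simple modules are named by their dimensions, with characters as in \cite{atlas,abc}. For $\Alt(6)$, $5_1$ is the deleted permutation module, and for $\Alt(7)$, $14_1$ is the module on which a $3$-cycle has trace $2$. The symbol $A/B,C$ denotes a module with socle $B\oplus C$ and second layer $A$.

A subgroup of a reductive group is \emph{irreducible} if it lies in no proper parabolic subgroup. It is \emph{completely reducible} if it lies in a Levi factor of every parabolic subgroup that contains it. We use the following facts from \cite{bmr2005,kempf}.
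\begin{itemize}
\item The completely reducible homomorphisms $H\to\mbG$ are those with closed conjugacy class. The closure of any class contains exactly one closed class, which can be reached as a limit along a cocharacter.
\item A completely reducible subgroup is irreducible in any Levi subgroup minimal among those containing it, and its normal subgroups are completely reducible.
\item If $z$ is semisimple, a subgroup of $C_\mbG(z)$ is completely reducible in $C_\mbG(z)$ if and only if it is so in $\mbG$.
\item The stabilizer of a non-zero unstable vector in a module, such as a nilpotent element of the Lie algebra, lies in a proper parabolic subgroup.
\end{itemize}

For $p\neq2$, a perfect subgroup of $\SO_n$ is irreducible exactly when the natural module is an orthogonal sum of non-isomorphic simple modules. A subgroup $\Alt(6)$ or $\Alt(7)$ of $\SO_n$ lifts to the spin group exactly when the $(-1)$-eigenspace of an involution has dimension divisible by $4$.

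The subgroup $A_4A_4$ has index $4$ in its normalizer, and a generator of the quotient swaps the two natural modules $E$ and $E'$, dualizing one of them. Its composition factors on $\g$ are those of
\begin{equation}\label{eq:a4a4}
\mathfrak{sl}(E)\oplus\mathfrak{sl}(E')\oplus A\oplus A^*,\qquad A=(E\otimes\Lambda^2E')\oplus(\Lambda^2E\otimes E'^*).
\end{equation}
For $p\neq5$ this is a direct decomposition of $\g$, namely the eigenspace decomposition for the centre of $A_4A_4$.

For a semisimple element $g$ of finite order, write $\chi(g)$ for its (Brauer) trace on $\g$ and $d(g)$ for $\dim C_\mbG(g)$. The following data can be read from the extended Dynkin diagrams, or from \cite{cg1987}.

\begin{lem}\label{lem:ss} Let $g\in\mbG$ be semisimple of order $m$.
\begin{enumerate}
\item If $m=2$ then $C_\mbG(g)$ is $D_8$ or $A_1E_7$, with $\chi(g)=-8$ or $24$.
\item If $m=3$ then $C_\mbG(g)$ is $A_8$, $A_2E_6$, $D_7T_1$ or $E_7T_1$. Respectively, $d(g)=80,86,92,134$ and $\chi(g)=-4,5,14,77$.
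\item If $m=4$ then $\chi(g)\geq-4$, and $\chi(g)\geq0$ if $\chi(g^2)=-8$. Either $d(g)\geq64$, or $d(g)=60$, $\chi(g)=0$ and $\chi(g^2)=-8$.
\item If $m=5$ then either $C_\mbG(g)$ is a Levi subgroup with $d(g)\geq52$, or it is $A_4A_4$, with $d(g)=48$ and $\chi(g)=-2$.
\item If $m=7$ then $d(g)\geq36$.
\item If $g\in E_7$ has traces $(a,b)$ on the modules of dimensions $56$ and $133$, then $\chi(g)=3+2a+b$. A non-central involution has $(a,b)=(\pm8,5)$. If $m=3$ then $(a,b)$ is $(2,-2)$, $(-25,52)$, $(2,7)$, $(-7,7)$ or $(20,34)$.
\end{enumerate}
\end{lem}

The next observation is elementary, but it removes several characters that pass the test of single elements.

\begin{lem}\label{lem:33}
If $p\neq3$ then $\mbG$ has no subgroup $3^2$ all of whose non-identity elements have trace $-4$.
\end{lem}
\begin{proof}
Its centralizer would have dimension $(248-32)/9=24$. This group is the centralizer in $A_8$ of an element with at most three eigenvalues on the natural module, so it has dimension at least $26$.
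\end{proof}

We need two facts about characteristic $5$. The first is from \cite[Table 9]{lawther}, and the relevant rows are reproduced in \cite[Section 1]{craven2017}.

\begin{lem}\label{lem:jordan}
Let $p=5$. Exactly three classes of elements of order $5$ have at least $46$ Jordan blocks of size $5$ on $\g$. They are $A_4+A_2$, $A_4+A_2+A_1$ and $A_4+A_3$, with blocks
\[5^{46},3^5,1^3,\qquad 5^{46},4^2,3^2,2^2\qquad\text{and}\qquad5^{48},4^2.\]
\end{lem}

\begin{lem}\label{lem:fixed}
Let $p=5$, let $\mb X$ be simply connected of type $E_7$ or $E_8$, and let $H$ be an irreducible subgroup of $\mb X$ that fixes a non-zero element of the Lie algebra. Then $\mb X=E_8$ and $H$ lies in a subgroup $A_4A_4$.
\end{lem}
\begin{proof}
The fixed space is a restricted subalgebra with no non-zero nilpotent element, so it contains some $x\neq0$ with $x^{[5]}=x$. Up to conjugacy, $x$ is the image of an element $y$ of the coroot lattice. The stabilizer of $y/5$ in the affine Weyl group is generated by reflections. Hence $C_{\mb X}(x)$ is connected and reductive, with the same root system as the centralizer of an element of order $5$ in the complex group (see \cite[Section 3]{steinberg}). It is semisimple because $H$ is irreducible, and this happens only for $A_4A_4$ in $E_8$.
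\end{proof}

Finally, here is what is known about the finite groups. Theorems 3 and 4 of \cite{craven2017} are phrased for the simple group, and Section 1 of that paper carries them over to almost simple groups.

\begin{thm}[Craven {\cite[Theorems 1, 3 and 4]{craven2017}}]\label{thm:craven}
Let $q$ be a power of $p\neq3$, and suppose that $H\cong\Alt(n)$ is the socle of a maximal subgroup of an almost simple group with socle $E_8(q)$. Then one of the following holds:
\begin{enumerate}
\item $n=6$ or $n=7$, and $p\nmid|H|$;
\item $n=6$, $p=2$, and the composition factors of $H$ on $\g$ are $8_1^6,8_2^6,4_1^{16},4_2^{16},1^{24}$;
\item $n=7$, $p=5$, and $\g=35^{\oplus4}\oplus15^{\oplus4}\oplus10\oplus10^*\oplus(8/6)\oplus(6/8)$;
\item $n=7$, $p=7$, and $\g=35^{\oplus4}\oplus14_1^{\oplus2}\oplus10^{\oplus6}\oplus5^{\oplus4}$;
\item $n=7$, $p=7$, and $\g=35^{\oplus3}\oplus21\oplus14_1\oplus14_2^{\oplus2}\oplus P(10)^{\oplus2}\oplus10$, where $P(10)=10/5,10/10$.
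\end{enumerate}
\end{thm}

\section{Techniques used in the proof}
\label{sec:tech}

In this section $k=\bar{\mathbb F}_p$. Identify $\C$ with an algebraic closure of the fraction field of the Witt vectors of $k$. Let $\cO$ be the valuation ring of a finite extension of that fraction field, enlarged whenever necessary. For a finite group $H$, let $\mathscr H$ be the affine $\cO$-scheme of homomorphisms from $H$ to the split group $E_8$. The tangent space to its special fibre at $\psi$ is the space of cocycles, and
\[\dim Z^1(H,\g_\psi)=248-h^0(\g_\psi)+h^1(\g_\psi).\]

\subsection{Reduction modulo \texorpdfstring{$p$}{p}}

Let $\rho:H\to E_8(\C)$ be a homomorphism. By \cite[Proposition 8]{serre}, some conjugate of $\rho$ takes values in $E_8(\cO)$. Let $X_\rho$ be the closure in $\mathscr H$ of the class of $\rho$. It is integral and flat over $\cO$. Its special fibre $\bar X_\rho$ is therefore a non-empty, closed, $\mbG$-stable set of pure dimension $248-\dim C(\rho)$.

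The invariant functions on $X_\rho$ are constant. By Seshadri's theorem \cite[Theorem 3]{seshadri} they separate the closed orbits in every geometric fibre, so $\bar X_\rho$ contains exactly one completely reducible class. We write $\bar\rho$ for a member of it. Its Brauer character on $\g$ is the reduction of the character of $\rho$. If $p\nmid|H|$ then $\rho\mapsto\bar\rho$ is a bijection on conjugacy classes, by a theorem of Larsen \cite[Theorem A.12]{gr1998}.

\begin{lem}\label{lem:invol}
If $p$ is odd and $C(\rho)$ contains an involution, then so does $C(\bar\rho)$.
\end{lem}
\begin{proof}
Extend $\rho$ to $H\times2$ and apply the construction to this group. The involution keeps its eigenvalues. The restriction to the normal subgroup $H$ is completely reducible and lies in $\bar X_\rho$, so it is conjugate to $\bar\rho$.
\end{proof}

In general $\bar\rho$ does not determine $\rho$. We will use the following criterion, in which $\psi$ need not be completely reducible.

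\begin{lem}\label{lem:unique}
Suppose that $\rho$ and $\rho'$ have finite centralizers, and that $\psi\in\bar X_\rho\cap\bar X_{\rho'}$ satisfies $\dim Z^1(H,\g_\psi)\leq248$. Then equality holds, $\mathscr H$ is smooth over $\cO$ at $\psi$, and $\rho$ is conjugate to $\rho'$.
\end{lem}
\begin{proof}
The completed local ring of $\mathscr H$ at $\psi$ is a quotient of $\cO[[x_1,\dots,x_{248}]]$, a domain of dimension $249$. It maps onto the completed local rings of $X_\rho$ and $X_{\rho'}$, which also have dimension $249$. All of these maps are thus isomorphisms. So the irreducible schemes $X_\rho$ and $X_{\rho'}$ agree near $\psi$, and are equal.
\end{proof}

\subsection{Lifting to characteristic \texorpdfstring{$0$}{0}}

Going the other way, it is enough to lift a suitable subgroup.

\begin{lem}\label{lem:lift}
Let $\psi:H\to\mbG$ be a homomorphism and let $N\leq H$ have index prime to $p$. Then $\psi$ lifts to $E_8(\cO)$ if either of the following holds:
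\begin{enumerate}
\item the scheme of homomorphisms from $N$ to $E_8$ is smooth over $\cO$ at $\psi|_N$;
\item $N$ is the normalizer of a Sylow subgroup of order $p$, and $\psi|_N$ lifts to $E_8(\cO)$.
\end{enumerate}
\end{lem}
\begin{proof}
We lift modulo successive powers of the maximal ideal. Each obstruction lies in $H^2(H,\g_\psi)$, which injects into $H^2(N,\g_\psi)$. In (i) the obstruction for $N$ always vanishes. In (ii), fix a lift of $\psi|_N$. Restriction is now an isomorphism on $H^1$, hence surjective on $Z^1$. At every step we may therefore alter our lift so that it agrees on $N$ with the fixed one, and then the next obstruction vanishes on $N$.
\end{proof}

\section{Subgroups \texorpdfstring{$H\cong\Alt(6)$}{H=Alt(6)}}
\label{sec:a6}

We first write down the embeddings, for $p=0$ or $p\geq7$. For $i,j\in\{1,2\}$, let $\rho_{ij}$ embed $H$ in $A_4A_4$ with $E=5_i$ and $E'=5_j$. Since $\Lambda^2(5_i)=10$, (\ref{eq:a4a4}) shows that $C(\rho_{ij})$ is finite. The modules $5_i$ are self-dual. Inside the normalizer of $A_4A_4$ we therefore see that $\rho_{12}$ and $\rho_{21}$ are conjugate, that $C(\rho_{12})$ contains $5\rtimes2$, and that $C(\rho_{ii})$ contains $5\rtimes4$.

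The orthogonal module $8_1\oplus8_2$ gives two $D_8$-classes of embeddings $\delta^\pm$ in $D_8$, swapped by a reflection. Each $8_i$ is the adjoint module for an embedding of $H$ in $\PGL_3$. Comparing weights, the half-spin modules of the corresponding $D_4$ also restrict to $8_i$. For both signs we obtain
\begin{equation}\label{eq:d4d4}
\g=\Lambda^2(8_1)\oplus\Lambda^2(8_2)\oplus(8_1\otimes8_2)^{\oplus3},
\end{equation}
so $C(\delta^\pm)$ is finite.

\begin{prop}\label{prop:a6}
Let $p=0$ or $p\geq7$. There are exactly four classes of embeddings of $H\cong\Alt(6)$ in $\mbG$ with finite centralizer, represented by $\rho_{11}$, $\rho_{22}$, $\delta^+$ and $\delta^-$.
\begin{enumerate}
\item We have $C(\rho_{ii})\cong5\rtimes4$. Each involution in this group has centralizer $D_8$, and $H$ acts on the natural module with summands of dimensions $1$, $5$ and $10$.
\item One of $\delta^\pm$ is conjugate to $\rho_{12}$ and has centralizer $\Alt(5)$. The other has centralizer $\Alt(4)$.
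\end{enumerate}
\end{prop}

We divide the proof into five steps. Let $\rho:H\to E_8(\C)$ be an embedding with finite centralizer.

\stage{Determination of the character}
The group $H$ is partitioned by $45$ cyclic subgroups of order $4$, $36$ of order $5$, and two classes of $20$ of order $3$. Write $d_4,d_5,d_3,d_3'$ for the dimensions of their centralizers. Summing traces gives, for any embedding in $E_8(\C)$,
\begin{equation}\label{eq:a6}
6\dim\g^H=3(d_4-60)+3(d_5-48)+(d_3-80)+(d_3'-80)-12.
\end{equation}
By Lemma \ref{lem:33} we cannot have $d_3=d_3'=80$. Lemma \ref{lem:ss} now shows that $\rho$ has $d_4=60$, $d_5=48$ and $d_3+d_3'=172$. Thus elements of orders $2$, $4$ and $5$ have traces $-8$, $0$ and $-2$. The elements of order $3$ either have traces $5$ and $5$, which we call \emph{type I}, or have traces $14$ and $-4$ in some order, which we call \emph{type II}. We use the same names for the reductions of these characters modulo $5$. The embeddings $\rho_{12}$ and $\delta^\pm$ have type I, while $\rho_{11}$ and $\rho_{22}$ afford the two characters of type II. A $3$-cycle has trace $14$ under $\rho_{11}$.

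\stage{Modules in characteristic $5$}
Until the last step, let $k=\bar{\mathbb F}_5$ and let $u\in H$ have order $5$. The simple modules are $1$, $8$, and the projective modules $5_1$, $5_2$ and $10$. The other indecomposable projectives are $P(1)=1/8/1$ and $P(8)=8/1,8/8$. The Brauer tree gives eight non-projective indecomposable modules. By the Green correspondence, $u$ has exactly one Jordan block of size less than $5$ on each.
\begin{center}
\begin{tabular}{lll}
\hline Size of the block & Modules & Dimensions
\\ \hline $1$ & $1$ and $8/8$ & $1$, $16$
\\ $2$ & $8/1,8$ and $1,8/8$ & $17$, $17$
\\ $3$ & $8$ and $1,8/1,8$ & $8$, $18$
\\ $4$ & $8/1$ and $1/8$ & $9$, $9$
\\ \hline
\end{tabular}
\end{center}
We have $h^1(1)=0$ and $h^1(8)=1$. As $8/1$ and $1/8$ are the Heller translates of the trivial module, $h^1(8/1)=1$ and $h^1(1/8)=h^2(1)=0$.

\begin{lem}\label{lem:tangent}
If $u$ has blocks $5^{48},4^2$ on $\g_\psi$, then $h^1(\g_\psi)=1$ and $\dim Z^1(H,\g_\psi)\leq248$.
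\end{lem}
\begin{proof}
By the table and self-duality, $\g_\psi$ is the sum of $8/1$, $1/8$ and a projective module. So $h^1=1\leq h^0$.
\end{proof}

\stage{Determination of $\bar\rho$ up to conjugacy}
Let $\psi_{ij}\in\bar X_{\rho_{ij}}$ be obtained by reducing $\rho_{ij}$ inside $A_4A_4$. Both $8_1$ and $8_2$ reduce to the simple module $8$, so they have unimodular invariant lattices. These give reductions $\beta^\pm$ of $\delta^\pm$, which act on the natural module for $D_8$ as $8\otimes k^2$, with $k^2$ a hyperbolic plane. So $\beta^\pm$ is irreducible in a Levi subgroup $A_7T_1$ of $D_8$, and is completely reducible in $\mbG$.

There are two classes of such subgroups $A_7$ in $D_8$, swapped by a reflection. One is the derived subgroup of a Levi subgroup of $\mbG$, and the other lies in $E_7$. Choose signs so that $\beta^+$ lies in the first and $\beta^-$ in the second. Since $\mathrm O(k^2)\leq\SO_{16}$ and $H$ is perfect, $C(\beta^\pm)$ contains a $1$-dimensional torus and an element that inverts it.

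\begin{lem}\label{lem:e7}
Up to conjugacy, at most one irreducible embedding of $H$ in the subgroup $E_7$ of $\mbG$ has type I or II.
\end{lem}
\begin{proof}
Let $\mu$ be the Brauer character of $H$ on the $56$-dimensional module, and let $z$ be the central involution of $E_7$. By Lemma \ref{lem:ss}, $\mu$ takes the value $-8$ on involutions, and values $\mu_3,\mu_3'\leq2$ on elements of order $3$. Its value on an element $g$ of order $4$ is $\mu_4=(\chi(g)-\chi(gz))/4\leq0$. Pairing with the character of $P(1)$, the number of trivial composition factors is
\[(-160+40(\mu_3+\mu_3')+180\mu_4)/360.\]
Hence $\mu_3=\mu_3'=2$ and $\mu_4=0$. The type is therefore I, and elements of orders $2$, $3$ and $4$ have traces $5$, $-2$ and $-3$ on the Lie algebra $\mathfrak e_7$. It follows that the projective modules $5_1$ and $10$ occur in $\mathfrak e_7$ with multiplicities $3$ and $2$.

As $\Lambda^2(5_1)=10$, the Lie bracket defines a homogeneous quadratic map
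\[k^3\cong\Hom_H(5_1,\mathfrak e_7)\to\Hom_H(10,\mathfrak e_7)\cong k^2.\]
Two plane conics always meet, so there is an abelian $H$-submodule $V\cong5_1$ of $\mathfrak e_7$. Suppose that $V$ consists of nilpotent elements. Since $5$ is not a torsion prime for $E_7$, $V$ lies in the nilradical of a Borel subalgebra \cite{lmt}. Then $H$ fixes an unstable vector spanning $\Lambda^5(V)$, contrary to irreducibility. Taking semisimple parts is linear and $H$-equivariant on $V$, so we may assume that $V$ consists of semisimple elements.

As $5$ is good for $E_7$, the connected centralizer of $V$ is a Levi subgroup $\mb M$. It is normalized by $H$, and its centre has dimension at least $5$. The group $H$ centralizes no non-trivial torus, and has no fixed-point-free rational representation of degree $6$ or $7$. So the centre has dimension $5$, and $\mb M'$ has type $A_1A_1$ or $A_2$. In the first case $H$ would centralize $\mb M'$, since it does not embed in $\PGL_2(k)$. Thus $H$ lies in $N_{E_7}(A_2)=A_2A_5.2$, and so in $A_2A_5=(\SL_3\times\SL_6)/3$.

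The embedding is now given by simple modules for $3\cdot\Alt(6)$ of dimensions $3$ and $6$, and the central character of the first determines that of the second. For each of the two faithful central characters there is one simple module of each of these dimensions. The two resulting classes are swapped in $A_2A_5.2$.
\end{proof}

\begin{lem}\label{lem:cr}
Let $\psi:H\to\mbG$ be completely reducible of type I or II. Either $\psi$ is irreducible and conjugate to some $\psi_{ij}$, or $\psi$ is conjugate to $\beta^+$ or $\beta^-$. The last two are irreducible in Levi subgroups of types $A_7$ and $E_7$ respectively.
\end{lem}
\begin{proof}
For both types, the non-projective composition factors of $\g_\psi$ are $1^6,8^{14}$. If $\g_\psi$ had no trivial submodule then it would have no trivial quotient, and every trivial factor would lie in a summand $P(8)$. That requires eighteen factors $8$, so $H$ fixes a non-zero vector. If $\psi$ is irreducible, Lemma \ref{lem:fixed} places $H$ in $A_4A_4$, and $\psi$ is conjugate to some $\psi_{ij}$.

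Otherwise $H$ is irreducible in a proper Levi subgroup $\mb L$, and lies in the simply connected group $\mb L'$. No non-trivial simple module has dimension less than $5$, so $\mb L'$ has no factor of rank at most $3$, and is simple. The types $A_5$, $A_6$ and $D_6$ are excluded by the dimensions of the simple modules. For $D_7$ the natural module would be $1\oplus5_i\oplus8$, which does not lift to the spin group. The subgroups $A_4$, $D_4$, $D_5$ and $E_6$ have centralizers of dimension at least $8$, which gives too many trivial factors.

This leaves $A_7$, with a single class, and $E_7$, with at most one class by Lemma \ref{lem:e7}. These must be the classes of $\beta^+$ and $\beta^-$.
\end{proof}

\stage{Determination of $\rho$ up to conjugacy}
Suppose first that $\bar\rho=\psi_{ij}$. In (\ref{eq:a4a4}) the module $A\oplus A^*$ is projective, and the other terms have factors of dimensions $1,5,8,10$, each twice. So $u$ has at least $40+8$ blocks of size $5$. By Lemmas \ref{lem:jordan}, \ref{lem:tangent} and \ref{lem:unique}, $\rho$ is conjugate to $\rho_{ij}$.

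Now suppose that $\bar\rho=\beta$ is one of $\beta^\pm$, and let $\delta$ be the corresponding $\delta^\pm$. We have $\Lambda^2(8)=8\oplus10^{\oplus2}$. The element $u$ has blocks $5,3$ on $8$, and so blocks $5^7,1$ on $S^2(8)$. As $S^2(8)$ has a trivial summand, the rest of it is projective. Now (\ref{eq:d4d4}) gives
\begin{equation}\label{eq:beta}
\g_\beta=\Pi\oplus8^{\oplus5}\oplus1^{\oplus3},\qquad h^0(\g_\beta)=3,\qquad h^1(\g_\beta)=5,
\end{equation}
with $\Pi$ projective. Lemma \ref{lem:unique} does not apply at $\beta$, so we look for a better point.

Let $\mb L$ be the Levi subgroup from Lemma \ref{lem:cr}, and let $\lambda$ generate the cocharacter group of its centre. The image of $\lambda$ is a maximal torus of $C(\beta)$, so it is inverted by an element of $C(\beta)$. Let $\mb P=\mb Q\mb L$ be the parabolic subgroup defined by $\lambda$, and write $\g=\mathfrak q^-\oplus\mathfrak l\oplus\mathfrak q$. The $H$-modules $\mathfrak q$ and $\mathfrak q^-$ are isomorphic. Also $h^0(\mathfrak l)=1$, by Schur's lemma for $A_7$ and by Lemma \ref{lem:fixed} for $E_7$. Therefore $h^0(\mathfrak q)=1$ and $h^1(\mathfrak q)\leq2$.

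Let $Z$ be the variety of homomorphisms $H\to\mb P$ whose projection to $\mb L$ is $\beta$, and let $F=\mbG\cdot Z$.

\begin{lem}\label{lem:F}
We have $\bar X_\rho=F=\bar X_\delta$.
\end{lem}
\begin{proof}
Any $\psi\in\bar X_\rho$ has a conjugate whose limit along some cocharacter is $\beta$. That cocharacter centralizes $\beta$, so it is $C(\beta)$-conjugate to a non-negative multiple of $\lambda$. Thus $\bar X_\rho\subseteq F$, and $\dim F\geq248$.

The variety $Z$ is stable under $\mb Q\lambda(k^\times)$, so $\dim F\leq248+\dim Z-(\dim\mb Q+1)$. Hence $\dim Z\geq\dim\mb Q+1$. Every irreducible component of $Z$ is $\lambda$-stable, and so contains $\beta$. The tangent space to $Z$ at $\beta$ lies in $Z^1(H,\mathfrak q)$, whose dimension is
\[\dim\mb Q-h^0(\mathfrak q)+h^1(\mathfrak q)\leq\dim\mb Q+1.\]
It follows that $Z$ is smooth at $\beta$, and irreducible of dimension $\dim\mb Q+1$. So $F$ is irreducible of dimension $248$, and equals its closed subset $\bar X_\rho$. The same argument applies to $\delta$.
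\end{proof}

\begin{lem}\label{lem:generic}
If $\psi\in F$ is not conjugate to $\beta$, then $\psi(u)$ lies in the class $A_4+A_3$.
\end{lem}
\begin{proof}
We may take $\psi\in Z$. Then $\g_\psi$ has a filtration whose associated graded module is $\g_\beta$. Projective subquotients split off, so by (\ref{eq:beta}) we have $\g_\psi\cong\Pi\oplus M$, where $M$ has factors $8^5,1^3$ and dimension $43$. In particular $u$ has at least $41+5$ blocks of size $5$, and Lemma \ref{lem:jordan} applies. By the table, blocks $4^2,3^2,2^2$ would need $\dim M\geq68$. Blocks $3^5,1^3$ force $M=8^{\oplus5}\oplus1^{\oplus3}$, so suppose that this holds.

Then $h^0(\g_\psi)=3$, and the fixed space of $\beta$ is the associated graded space of the fixed space of $\psi$. So $\psi$ fixes a vector in $h+\mathfrak q$, where $h=d\lambda(1)$. The weights of $\lambda$ on $\mathfrak q$ lie in $\{1,2,3\}$, and are non-zero in $k$. Hence $\mb Q$ acts simply transitively on $h+\mathfrak q$. After conjugating by $\mb Q$ we have $\psi(H)\leq C_{\mb P}(h)=\mb L$, and so $\psi=\beta$, a contradiction.
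\end{proof}

The class of $\beta$ has dimension less than $248$, so $F$ does contain such a point $\psi$. By Lemmas \ref{lem:tangent} and \ref{lem:unique}, $\rho$ is conjugate to $\delta$.

\stage{Determination of the centralizer}
Let $p=0$ or $p\geq7$ again. By the previous step and Larsen's theorem, any embedding $\rho$ with finite centralizer $C$ is conjugate to some $\rho_{ij}$ or to $\delta^\pm$. In particular $|C|$ is even.

Let $j\in C$ be an involution. Then $H$ is irreducible in $C_\mbG(j)$, which must be $D_8$ because $H$ does not embed in $\PGL_2$. The faithful simple modules for $2\cdot\Alt(6)$ are symplectic. Hence $H$ acts linearly on the natural module, as $8_1\oplus8_2$ or $1\oplus5_i\oplus10$. This gives four $D_8$-classes of embeddings. Two of them are $\delta^\pm$, of type I, so the other two are conjugate to $\rho_{11}$ and $\rho_{22}$. It follows that $\rho_{12}$ is conjugate to one of $\delta^\pm$. In all four cases the centralizer of $H$ in $\SO_{16}$ has order $4$, and so does its centralizer $C_C(j)$ in $D_8$. Thus the Sylow $2$-subgroups of $C$ have order $4$.

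If $\rho=\rho_{ii}$ then they are cyclic, so $C$ has a normal $2$-complement. An involution acts on it without fixed points, so it is abelian. It contains $Z(A_4A_4)$, which is self-centralizing in $C$ by Schur's lemma. Hence $C\cong5\rtimes4$.

If $\rho=\delta^\pm$ then $Z(D_4D_4)\cong2^2$ is a Sylow $2$-subgroup, so $C$ has one or three classes of involutions. These correspond to the $D_8$-classes of embeddings that are $\mbG$-conjugate to $\rho$, of which there are at most two. So there is exactly one, and $\delta^+$ is not conjugate to $\delta^-$. Every element of even order in $C$ is an involution. By a theorem of Burnside \cite{burnside}, a group with this property and Sylow $2$-subgroup $2^2$ is $2^2$, $\Alt(4)$ or $\Alt(5)$, and the first has three classes of involutions. Finally, by Lemma \ref{lem:ss}(iv), $5$ divides $|C|$ if and only if $H$ lies in a subgroup $A_4A_4$, that is, if and only if $\rho$ is conjugate to $\rho_{12}$. This proves Proposition \ref{prop:a6}.

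\section{Subgroups \texorpdfstring{$H\cong\Alt(7)$}{H=Alt(7)}}
\label{sec:a7}

Let $L<K<J$ be the natural subgroups $\Alt(4)<\Alt(5)<\Alt(6)$ of $H$, and put
\[s=(1,2)(5,6),\qquad t=(1,2)(6,7).\]
Then $J=\gen{K,s}$ and $H=\gen{J,t}$. Both $s$ and $t$ normalize $L$, the element $t$ normalizes $K$, and $(st)^3=1$. With $J$ known, we study this last relation through its action on $C_\mbG(L)$.

Suppose that $p\neq2,3$ and that the involutions in $L$ have trace $-8$. Then $O_2(L)$ has a centralizer of dimension $56$ inside $D_8$, with connected component $D_4D_4$. The group $O_2(L)$ is the centre of each factor, so an element of order $3$ in $L$ acts on each factor as a triality. Therefore $C_\mbG(L)^\circ$ is a direct product of two groups, each of which is $G_2$ or $\PGL_3$.

\subsection{The case \texorpdfstring{$p\nmid|H|$}{p not dividing |H|}}

The orthogonal module $1\oplus15$ gives a single $D_8$-class of embeddings $\tau$ of $H$ in $D_8$. It restricts to $J$ as $1\oplus5_1\oplus10$, so $C(\tau)$ is finite by Section \ref{sec:a6}.

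\begin{prop}\label{prop:a7}
Let $p=0$ or $p\geq11$. Every embedding of $H\cong\Alt(7)$ in $\mbG$ with finite centralizer is conjugate to $\tau$, and $|C(\tau)|=2$.
\end{prop}

Until the last step, let $H$ be a subgroup of $E_8(\C)$ with finite centralizer. Our aim is to construct an involution that centralizes $H$.

\stage{Determination of $J$ up to conjugacy}
Write $\chi_m$ and $d_m$ for the trace and centralizer dimension of an element of order $m$, with $\chi_3$ referring to $3$-cycles and $\chi_3'$ to the other class. All traces are real, hence rational. By Lemma \ref{lem:ss} we have $\chi_5\geq-2$, and also $\chi_7\geq3$, since $\chi_7\equiv3\bmod7$. The multiplicity of $10$ in $\g$ minus that of $1$ is
\[(2232-315\chi_2-630\chi_4-504\chi_5-1080\chi_7)/2520.\]
This is negative if $\chi_2=24$, so $\chi_2=-8$ and $\chi_4\geq0$. Using $6d_6=248+\chi_2+2\chi_3+2\chi_6$, the equation $\dim\g^H=0$ becomes
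\[70(9d_6-2\chi_3-368)+280(\chi_3'+4)+630\chi_4+504(\chi_5+2)+720(\chi_7-3)=0.\]
An involution in $A_8$, $A_2E_6$, $D_7T_1$ or $E_7T_1$ has a centralizer there of dimension at least $40$, $42$, $44$ or $64$ respectively. So the first term is non-negative, and is positive if $\chi_3=77$. All five terms therefore vanish. Now (\ref{eq:a6}) reads $6\dim\g^J=d_3-92$, which forces $\chi_3=14$ and $\g^J=0$. Also $d_6=44$, so $\chi_6=-2$. By Proposition \ref{prop:a6} we may assume that $J$ is embedded by $\rho_{11}$. Let $c$ generate the centre of the corresponding $A_4A_4$.

\stage{Determination of the centralizers of $L$ and $K$}
We work inside a maximal compact subgroup containing $H$, and take centralizers there. From the character, the groups $L$, $\gen{L,s}$, $\gen{L,t}$ and $\gen{L,st}$ have centralizers of dimensions $28$, $12$, $12$ and $8$. Thus the connected centralizer of $L$ is $C_1\times C_2$, with each $C_i$ compact of type $G_2$.

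An involutory automorphism swapping the factors would have fixed points of dimension $14$. So $s$ and $t$ act as conjugation by pairs $(s_1,s_2)$ and $(t_1,t_2)$. The dimensions show that all $s_i$ and $t_i$ are involutions, and that $s_it_i$ has order $3$ and a $4$-dimensional centralizer in $C_i$. Let $V_i$ be the real $7$-dimensional module for $C_i$, and let $\omega$ be a non-trivial linear character of $L$. From the action of triality, $\Hom_L(\omega,\g)$ is the complexification of $V_1\oplus V_2$.

Let $D\leq C_1\times C_2$ be the connected centralizer of $K$. The connected centralizer of $K$ in $A_4A_4$ is a $2$-dimensional torus $T$ containing $c$, so $T$ is a maximal torus of $D$. Under $K$ both $E$ and $E'$ are $4\oplus1$, and $T$ acts on these summands with weights $a,-4a$ and $b,-4b$, say. Put $\epsilon_1=a+2b$ and $\epsilon_2=2a-b$. By (\ref{eq:a4a4}), these span the lattice generated by the weights of $T$ on $\g$, and $\g$ is the sum of
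\begin{itemize}
\item six copies of $4\otimes4$, with weights $0$, $0$ and $\pm\epsilon_1\pm\epsilon_2$;
\item four copies of $4\otimes\Lambda^2(4)$, with weights $\pm\epsilon_1$ and $\pm\epsilon_2$;
\item copies of $4$ and of $\Lambda^2(4)=3_1\oplus3_2$.
\end{itemize}
The module $4\otimes4$ contains $1$ and $5$ once each, and $4\otimes\Lambda^2(4)$ contains $5$ twice and does not contain $1$. So $D$ has roots $\pm\epsilon_1\pm\epsilon_2$, and $D=\SO(W)$ for a real $4$-space $W=W_1\perp W_2$, where $T$ rotates $W_i$ through $\epsilon_i$.

The only simple $K$-module involving $\omega$ is $5$, which involves it once. Reading off weights, $V_1\oplus V_2\cong W^{\oplus2}\oplus\Lambda^2(W)$ as a $D$-module. Therefore
\[V_i=W\oplus\Lambda_i,\]
where $\Lambda_1$ and $\Lambda_2$ are the $3$-dimensional summands of $\Lambda^2(W)$. The projection $D\to C_i$ is thus injective. Its image is the centralizer of an involution $z_i$, the image of $-1$, and we identify this centralizer with $D$.

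We may choose $c$ to rotate $W_1$ and $W_2$ by $2\pi/5$ and $4\pi/5$. Number the $C_i$ so that $\Lambda_1$ has weights $0,\pm(\epsilon_1+\epsilon_2)$. Then $c$ fixes a single line $\R f_i\subseteq\Lambda_i$ in $V_i$, and its other two eigenvalues of multiplicity $1$ are those on $W_i$. The centralizer of $c$ in $C_i$ is therefore a group $\mathrm U(2)$ that fixes $f_i$, acts on $W_i$ through the determinant, and acts naturally on the remaining $4$-space. As elements of $\Lambda^2(W)=\mathfrak{so}(W)$, suitably scaled, $f_1$ and $f_2$ are complex structures on $W$ that stabilize $W_1$ and $W_2$. These two planes are the eigenspaces of $f_1f_2$.

Since $t$ normalizes $D$, the element $t_i$ commutes with $z_i$, and so can be viewed in $D$. Both $t_1$ and $t_2$ induce the same automorphism of $D$ as $t$, so $t_2=\pm t_1$.

\begin{lem}\label{lem:nondeg} For $i=1,2$ the following hold:
\begin{enumerate}
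\item $t_i$ stabilizes neither $W_1$ nor $W_2$;
\item $s_i$ does not commute with $z_i$;
\item the fixed space of $s_iz_i$ on $V_i$ is $W_i\oplus\R f_i$.
\end{enumerate}
\end{lem}
\begin{proof}
If (i) fails then $t$ centralizes or inverts $c$. So $H\leq A_4A_4$, which is impossible as $H$ has no irreducible projective representation of degree $5$.

Both $s_i$ and $z_i$ lie in $\mathrm U(2)$, and $z_i$ has determinant $-1$. The group $\gen{L,s}$ has three non-isomorphic simple summands on each of $E$ and $E'$, so $\gen{L,s,c}$ has a $4$-dimensional centralizer. Hence neither $s_1$ nor $s_2$ is central in its $\mathrm U(2)$, and both have determinant $-1$. If $s_i$ commutes with $z_i$ then it lies in the image of $T$. The circle in $T$ that maps to the centre of the other $\mathrm U(2)$ then centralizes $\gen{K,s}=J$, a contradiction. This proves (ii). So $s_iz_i$ is a non-identity element of $\SU(2)$, which gives (iii).
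\end{proof}

\stage{Construction of a centralizing involution}
Put $g_i=s_it_i$ and $b_i=t_iz_i$. By Lemma \ref{lem:nondeg}(i), $b_i$ is an involution. Each of $g_i$, $b_i$ and $g_ib_i=s_iz_i$ has a fixed space of codimension $4$ in $V_i$. By Scott's inequality \cite{scott}, the sum of these three codimensions is at least twice the codimension of the fixed space of $\gen{g_i,b_i}$. As $12<14$, this fixed space is non-zero. It is stable under $z_i$, so it contains an eigenvector $y_i$ for $z_i$, on which $s_i$, $t_i$ and $z_i$ all act by the same sign. By Lemma \ref{lem:nondeg}(iii), either $y_i\in\R f_i$ and the sign is $+1$, or $y_i\in W_i$ and the sign is $-1$.

Suppose that $y_1\in\R f_1$, so that $t_1$ and $t_2$ commute with $f_1$. If $y_2\in\R f_2$ then they commute with $f_1f_2$. If $y_2\in W_2$ then they stabilize $\gen{y_2,f_1y_2}=W_2$. Both contradict Lemma \ref{lem:nondeg}(i). By symmetry, $y_i\in W_i$ for both $i$.

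The stabilizer of $y_i$ in $C_i$ is $\SU(3)$, acting on $y_i^\perp=\C^3$, and elements that negate $y_i$ act antilinearly. Here $g_i$ has eigenvalues $1,\zeta,\zeta^2$, with $\zeta$ a primitive cube root of unity. As $t_i$ is antilinear and inverts $g_i$, there is an orthonormal eigenbasis $e_0,e_1,e_2$ for $g_i$ that is fixed by $t_i$. The involution $b_i$ commutes with $t_i$, so its matrix is $2rr^{\mathsf T}-1$ for a real unit vector $r=(r_0,r_1,r_2)$. Changing signs in the basis, we may take $r_1,r_2\geq0$. Now $g_ib_i\in\SU(3)$ has $1$ as an eigenvalue, so its trace
\[2(r_0^2+\zeta r_1^2+\zeta^2r_2^2)\]
is real. Hence $r_1=r_2$.

Let $m\in\SU(3)$ send $e_0,e_1,e_2$ to $-e_0,-e_2,-e_1$. It inverts $g_i$ and commutes with $b_i$ and $t_i$. So $j_i=mt_i$ is an involution of $C_i$ that commutes with $s_i$, $t_i$ and $z_i$, and negates $y_i$.

We claim that $j_1=j_2$ as elements of $D$. Let $y_i'$ span the orthogonal complement of $y_i$ in $W_i$. By Lemma \ref{lem:nondeg}(iii), $j_i$ stabilizes $W_i$, so $j_iy_i'=\pm y_i'$. If the sign is negative then either $j_i=z_i$, or $W_i$ is an eigenspace of $j_i$ on $W$ and so is stable under $t_i$. Lemma \ref{lem:nondeg} excludes both, so $j_i$ fixes $y_i'$.

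The plane $W'=\gen{y_1',y_2'}$ is the orthogonal complement in $W$ of the eigenvectors $y_1$ and $y_2$ of $t_i$, so it is stable under $t_i$. By Lemma \ref{lem:nondeg}(i), $y_i'$ is not an eigenvector of $t_i$, so $W'=\gen{y_i',t_iy_i'}$. Thus $j_i$ is $+1$ on $W'$, and hence $-1$ on its complement. This description does not depend on $i$, and the claim follows.

The element $j=j_1=j_2$ of $D$ centralizes $K$, $s$ and $t$, and therefore $H$.

\stage{Determination of $H$ up to conjugacy}
By Lemma \ref{lem:invol} and Larsen's theorem, such an involution $j$ also exists when $p\geq11$. By Proposition \ref{prop:a6}, $C_\mbG(j)=D_8$ and $J$ acts linearly on the natural module. So does $H$, since $2\cdot\Alt(7)$ does not split over $J$. The orthogonal simple modules of dimension at most $16$ have dimensions $1,6,14,14,15$. As $H$ is irreducible in $D_8$, it acts as $1\oplus15$, and the embedding is conjugate to $\tau$.

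The group $C(\tau)$ lies in $C_\mbG(J)\cong5\rtimes4$ and does not contain $c$, so it is abelian. It is therefore the centralizer of $H$ in $D_8$, which is $\gen j$. This proves Proposition \ref{prop:a7}.

\subsection{The cases \texorpdfstring{$p=5$ and $p=7$}{p=5 and p=7}}

\begin{prop}\label{prop:modular}
Let $k=\bar{\mathbb F}_p$, and let $\psi$ embed $H\cong\Alt(7)$ in $\mbG$ with one of the actions in Theorem \ref{thm:craven}(iii)--(v). Then $C(\psi)$ is isomorphic to a non-trivial subgroup of $\Alt(5)$ or of $5\rtimes4$.
\end{prop}

In each case $\g_\psi$ has no trivial composition factor, so $\psi$ is irreducible. If $\psi$ lifts to an embedding $\rho$ in characteristic $0$, then $C(\rho)$ is finite and $\psi=\bar\rho$. Proposition \ref{prop:a7} and Lemma \ref{lem:invol} then give $C(\psi)\neq1$. We use this for the first two actions.

\stage{The action (iii)}
Here $p=5$, and $\psi|_J$ has the Brauer character of $\psi_{11}$. By Lemma \ref{lem:cr}, the closed class in the closure of its class is irreducible and contains $\psi_{11}$. So $\psi|_J$ is itself conjugate to $\psi_{11}$. We saw that Lemmas \ref{lem:tangent} and \ref{lem:unique} apply at this point, so $\psi$ lifts by Lemma \ref{lem:lift}(i).

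The equality in Lemma \ref{lem:unique} shows that $\g^J$ is a line. It is the centre of the Lie algebra of $A_4A_4$, whose centralizer is $A_4A_4$. So $C(\psi)$ normalizes $A_4A_4$, and meets it trivially by Schur's lemma. Thus $C(\psi)$ is cyclic of order dividing $4$.

\stage{The action (iv)}
Here $p=7$, and $J$ has type II and finite centralizer, so $C(\psi)\leq5\rtimes4$. Let $\psi_0$ embed $H$ in $A_4A_4$ with $E=E'=5$. We have $\mathfrak{sl}(5)=10\oplus14_1$ and $5\otimes10=5\oplus10\oplus35$. So $\g_{\psi_0}\cong\g_\psi$, and the centre of $A_4A_4$ acts on the four summands $5$ by four different characters.

We first check that $\psi_0$ lifts. As $5$ is self-dual, $\psi_0$ is centralized by an involution. By Proposition \ref{prop:a6}(i) it then lies in $D_8$, and $H$ has factors $1,5,10$ on the natural module, since each $14_i$ involves $9$ on restriction to $J$. A reduction of $\tau$ inside $D_8$ has the same factors. These factors are self-dual and non-isomorphic, so in both cases the module is their orthogonal sum. This determines a single $D_8$-class, so $\psi_0$ is a reduction of a conjugate of $\tau$.

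Let $N=\gen u\rtimes\gen x\cong7\rtimes3$ be a Sylow normalizer in $H$. By Lemma \ref{lem:lift}(ii), it suffices to show that $\psi$ and $\psi_0$ are conjugate on $N$. Under both, $u$ has blocks $7^{30},5^4,3^6$. By \cite[Table 9]{lawther} these determine its class. It is $E_8(a_7)$, the class of a regular unipotent element of $A_4A_4$. So we may assume that $\psi(u)=\psi_0(u)$, and we call this element $u$. Its centralizer is $\mb R\rtimes\Sym(5)$, with $\mb R$ unipotent and $\Sym(5)$ centralizing a subgroup $A_1$ that contains $u$ \cite{seitz,lsbook}. Choose $x_0$ of order $3$ in this $A_1$, acting on $u$ as $x$ does. Each of $\psi(x)$ and $\psi_0(x)$ is then $C_\mbG(u)$-conjugate to $x_0$ or to $x_0w$, where $w\in\Sym(5)$ is a fixed $3$-cycle.

Let $e=u-1$, acting on $\g$, and consider the $4$-dimensional space
\[Y=(\ker e\cap\operatorname{im}e^4)/(\ker e\cap\operatorname{im}e^5).\]
It comes from the four isomorphic summands $5$, so $\psi(x)$ and $\psi_0(x)$ act on it as scalars. If they were not $C_\mbG(u)$-conjugate then $w$ would act as a scalar, and hence so would every element of order $5$ in $C_\mbG(u)$. This is false for the centre of $A_4A_4$. So $\psi$ lifts.

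\stage{The action (v)}
Here $p=7$, and $J$ has type I and finite centralizer. Thus $C(\psi)\leq C_\mbG(J)\leq\Alt(5)$, and $C_\mbG(J)$ has a subgroup $B\cong\Alt(4)$. We show that $t$ commutes with an element of order $3$ in $B$. From the Brauer character, the groups $K$, $L$, $\gen{L,s}$, $\gen{L,t}$ and $\gen{L,st}$ have centralizers of dimensions $3$, $22$, $9$, $9$ and $10$. In particular $C_\mbG(L)^\circ=G_2\times\PGL_3$.

The restriction of $8_1\oplus8_2$ to $K$ has an orthogonal summand of odd dimension, so $\delta^+$ and $\delta^-$ are conjugate on $K$. Hence $\psi|_K$ is conjugate to $\rho_{12}|_K$. So $K$ lies in a Levi subgroup $A_3A_4T_1$, acting irreducibly on both natural modules, and $T_1$ is a self-centralizing torus in $D=C_\mbG(K)$. As $D$ is reductive of dimension $3$ and contains $B$, we get $D\cong\PGL_2$. The centralizer of $L$ in this Levi subgroup has dimension $4$, so $D$ does not centralize the factor $\PGL_3$. Therefore $D$ projects bijectively onto a subgroup $\SO_3$ of that factor. Choose coordinates so that $B$ is generated by even sign changes and cyclic permutations.

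An automorphism of order at most $2$ has fixed points of dimension $6$ or $14$ on $G_2$, and $3$, $4$ or $8$ on $\PGL_3$. So $s$ and $t$ have $3$-dimensional fixed points on $\PGL_3$, and act as outer automorphisms. Let $\theta$ be the inverse-transpose map. Since $s$ centralizes $B$, it acts as $a\theta$, with $a=\mathrm{diag}(1,\eta,\eta^2)$ and $\eta^3=1$. Since $t$ normalizes $D$, it acts as $\theta r$, with $r\in\SO_3$ and $r^2=1$.

For automorphisms of order dividing $3$, the possible dimensions are $4$, $8$, $14$ on $G_2$ and $2$, $4$, $8$ on $\PGL_3$. So $st$, which acts as $ar$, has $2$-dimensional fixed points on $\PGL_3$. The matrix $ar$ thus has distinct eigenvalues and scalar cube, and so both it and its inverse have trace $0$.

If $r=1$ then $t$ centralizes $B$. Otherwise $r=2vv^{\mathsf T}-1$ for a unit vector $v=(v_0,v_1,v_2)$, and $\eta\neq1$ because $r$ has trace $-1$. The two trace conditions are
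\[v_0^2+\eta v_1^2+\eta^2v_2^2=v_0^2+\eta^2v_1^2+\eta v_2^2=0.\]
Hence $v_0^2=v_1^2=v_2^2$, and $v$ is fixed by an element of order $3$ in $B$. This element commutes with $t$, so it lies in $C(\psi)$. The proof of Proposition \ref{prop:modular} is complete.

\section{Proofs of the main results}
\label{sec:final}

\begin{proof}[Proof of Theorem \ref{thm:classes}]
Propositions \ref{prop:a6} and \ref{prop:a7} give the classes of embeddings and their centralizers. The classes of $\delta^+$, $\delta^-$ and $\tau$ are determined by their centralizers, so they are stable under $\Aut(H)$. Those of $\rho_{11}$ and $\rho_{22}$ are stabilized by $\Sym(6)$ and swapped by the other automorphisms. This gives the classes of subgroups and the last column of Table \ref{tab:main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:prim}]
Let $X$ be Lie primitive and almost simple, with socle $H\cong\Alt(n)$. By \cite[Corollary 7]{litterick} we have $n\leq7$. The centralizer $C$ of $H$ is normalized by $X$, so it is finite. It has even order, by Theorem \ref{thm:classes} if $n=6,7$, and because $H$ is conjugate to a factor of Borovik's subgroup if $n=5$ \cite{lusztig}. So $C$ has an odd number of involutions, and the $2$-group $X/H$ fixes one of them. Then $X$ lies in the centralizer of an involution, a contradiction.
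\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:max}]
Write $E_8(q)=\mbG^\sigma$ for a Frobenius endomorphism $\sigma$. Suppose that $M$ is maximal in $\bar G$ with socle $H\cong\Alt(n)$, and apply Theorem \ref{thm:craven}. In case (ii) every element of order $3$ in $H$ has trace $-12+16-32+24=-4$, contrary to Lemma \ref{lem:33}. So $p\geq5$.

Let $C=C_\mbG(H)$. As $M=N_{\bar G}(H)$ is almost simple, $C^\sigma=1$. A connected group of positive dimension has non-trivial points over $\mathbb F_q$ when $q>2$, so $C$ is finite. By Theorem \ref{thm:classes} and Proposition \ref{prop:modular}, $C$ is a non-trivial subgroup of $\Alt(5)$ or $5\rtimes4$, and in every case we found its order to be prime to $p$. Every automorphism of $\Alt(5)$ has a non-trivial fixed point, so $C$ is soluble. It therefore has a characteristic subgroup $A$ that has prime order or is $2^2$.

The group $A$ lies in a torus, so $\mb X=C_\mbG(A)^\circ$ is a proper $\sigma$-stable subgroup of maximal rank. Elements of $\bar G$ extend to abstract automorphisms of $\mbG$ that commute with $\sigma$, and so $M$ normalizes $\mb X^\sigma$. By maximality, $\mb X^\sigma\leq M$. But $|\mb X^\sigma|\geq(q-1)^8>5040\geq|M|$.
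\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kuls}]
Take $\rho=\delta^-$ in Lemma \ref{lem:F}, so that $F$ has dimension $248$. Every member of $F$ is conjugate to one with image in $\mb QE_7$, which centralizes a root subgroup. So every class in $F$ has dimension at most $247$, and there are infinitely many of them. By Lemma \ref{lem:generic}, all but one send $u$ into the class $A_4+A_3$. We may therefore choose representatives that agree on $\gen u$.
\end{proof}

\end{document}
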